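\documentclass[12pt]{amsart}
\numberwithin{equation}{section}

\newcommand\R{\mathbf R}
\newcommand\Z{\mathbf Z}
\newcommand\G{\mathcal G}
\newcommand\Pol{\mathcal P}
\newcommand\ord{\operatorname{ord}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On the Algebraicity of Dupin Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cecil, Chi and Jensen that connected
proper Dupin hypersurfaces in $\R^n$ are algebraic. On such a hypersurface, the
order of vanishing of a polynomial of degree $d$ drops by at most $2d$ along a
circle of curvature, and a dimension count then produces an equation. The count
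also gives an explicit bound for the degree. Together with a continuation
argument of Wiesendorf, it yields the algebraicity of all Dupin hypersurfaces
and all taut submanifolds.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $M$ be a compact, connected submanifold of $\R^n$. If a squared distance
function $x\mapsto |x-p|^2$ is a Morse function on $M$, then its number of
critical points is at least the sum of the $\Z_2$-Betti numbers of $M$. One
calls $M$ \textit{taut} if equality always holds. Round spheres, ring cyclides
and stereographic images of compact isoparametric hypersurfaces are taut, and
they are all real algebraic. Kuiper \cite{Kuiper} asked in 1984 whether every
taut submanifold is algebraic, and the assertion that this is so became known
as \textit{Kuiper's Conjecture}.

The question leads to a local problem. A connected submanifold of a
hypersurface is a \textit{curvature surface} if each of its tangent spaces is a
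full eigenspace of the shape operator. The hypersurface is \textit{Dupin} if on
every curvature surface the corresponding eigenvalue is constant. It is
\textit{proper Dupin} if it also has the same number of distinct principal
curvatures at all points. Miyaoka \cite{Miyaoka} and Pinkall \cite{Pinkall}
showed that taut hypersurfaces are Dupin. See \cite{Cecil} for a survey.

Following an unpublished sketch by Pinkall, Cecil, Chi and Jensen \cite{CCJ}
proved that a connected proper Dupin hypersurface is analytic algebraic, and is
an open subset of a connected component of an irreducible algebraic set. They
express the center and radius of each curvature surface in terms of the 3-jet
of the hypersurface, show that jets of all orders vary algebraically along
curvature surfaces, and iterate to build an algebraic parametrization. They
extended the result to Dupin hypersurfaces with a local finiteness property,
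and so to taut submanifolds of dimension at most four. Chi \cite{Chi} used that
property to treat taut submanifolds of every dimension.

Recently Wiesendorf \cite{W} removed the finiteness hypothesis altogether. He
carries out the jet construction of \cite{CCJ} in semi-algebraic families and
applies quantifier elimination to bound the degrees of the proper Dupin pieces.
He then continues an equation of bounded degree across the points where the
multiplicities change. Both \cite{Chi} and \cite{W} rely on the theorem of
\cite{CCJ} for the proper case.

We give a different proof of that theorem (Theorem~\ref{proper} and
Corollary~\ref{main}), in which an equation is found directly by linear
algebra. A polynomial of degree $d$ restricted to a circle solves a linear
differential equation of order $2d+1$. It follows that its order of vanishing
on the hypersurface drops by at most $2d$ along a circle that belongs to a
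smooth foliation by circles. On a proper Dupin hypersurface, every point near
$p$ is reached from $p$ by $n-1$ such arcs. So a polynomial that vanishes to
order greater than $2d(n-1)$ at $p$ vanishes on a neighborhood of $p$. This
amounts to $O(d^{\,n-1})$ linear conditions on about $d^{\,n}/n!$ coefficients,
and for large $d$ there is a nonzero solution.

The circles need only depend smoothly on the point. We therefore need no
formula for their centers, no algebraic dependence on jets, and no algebraic
parametrization. The same count gives the explicit degree bound
$n(2n-2)^{n-1}$, so it also replaces the semi-algebraic families of
\cite[Section 2]{W}. With one more page we recover the algebraicity of all
connected Dupin hypersurfaces (Theorem~\ref{general}) and of all taut
submanifolds (Corollary~\ref{taut}). These contain the other algebraicity
theorems of \cite{CCJ}.

Several ingredients are borrowed. Filling out a neighborhood by chains of
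curvature surfaces is part of Pinkall's approach in \cite{CCJ}; see also
Thorbergsson \cite{Th}. Deducing an algebraic relation from a linear bound on
orders of vanishing is a classical device, used by Siegel \cite{Siegel} for
meromorphic functions; see \cite{CL} for later versions. The proof of
Theorem~\ref{general} is a shortened form of Wiesendorf's continuation argument
\cite[Section 3]{W}. Our contribution is the estimate in Lemma~\ref{drop} and
Proposition~\ref{zero}, which makes the counting device available for Dupin
hypersurfaces.

Section~\ref{sec:alg} collects standard real algebraic geometry, and
Section~\ref{sec:circles} recalls why curvature surfaces are round.
Section~\ref{sec:proper} contains the proof of the main theorem.
Section~\ref{sec:kuiper} treats non-proper Dupin hypersurfaces and taut
submanifolds.

\section{Algebraic preliminaries}\label{sec:alg}

Smooth means $C^\infty$, and manifolds have no boundary. We write $\Pol_d$ for
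the space of real polynomials on $\R^n$ of degree at most $d$. A set is
\textit{semi-algebraic} if it is a finite union of sets defined by finitely
many polynomial equations and inequalities, and a map is semi-algebraic if its
graph is. A \textit{Nash map} is a smooth semi-algebraic map on an open
semi-algebraic set. We use the following textbook facts
\cite[\S\S2.2, 2.4, 2.8, 2.9 and Proposition 8.1.8]{BCR}.

\begin{proposition}\label{facts}
{\rm (a)} Closures of semi-algebraic sets, and their images under
semi-algebraic maps, are semi-algebraic. A semi-algebraic set has finitely many
connected components, and each is semi-algebraic.

{\rm (b)} The Zariski closure of a semi-algebraic smooth submanifold of
dimension $m$ has dimension $m$.

{\rm (c)} A Nash function $h$ is real analytic and satisfies an equation
$P(x,h(x))=0$ with $P$ a nonzero polynomial. Its partial derivatives are Nash.
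\end{proposition}

We also use a consequence of Gauss's lemma. Write $x=(x_1,\dots,x_m)$. If
$P,Q\in\R[x,y]$ have no common factor involving $y$, then they are coprime in
$\R(x)[y]$. Clearing denominators gives polynomials $a$, $b$, $\Delta$ with
\begin{equation}\label{gauss}
aP+bQ=\Delta,\qquad 0\neq\Delta\in\R[x].
\end{equation}

\begin{definition}
An immersion $f:M^m\to\R^n$ is \textit{analytic algebraic} if it maps some
neighborhood of each point diffeomorphically onto the graph of a Nash map
$B\to\R^{n-m}$, where $B\subset\R^m$ is an open ball and the Euclidean
coordinates are suitably chosen.
\end{definition}

These graphs are semi-algebraic. By Proposition~\ref{facts}(c), their
parametrizations form an analytic atlas on $M$ for which $f$ is analytic.

\begin{lemma}\label{nash}
Let $f:M^{n-1}\to\R^n$ be a smooth immersion. Suppose that near each point of
$M$ we have $P\circ f=0$ for some nonzero polynomial $P$. Then $f$ is analytic
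algebraic.
\end{lemma}

\begin{proof}
Locally the hypersurface is the graph of a smooth function $h$ on a ball $B$,
and $P(x,h(x))=0$. The polynomial $P$ must involve $y$, and we may assume that
it has no repeated factors. Then \eqref{gauss} holds with
$Q=\partial P/\partial y$. Let $C$ be one of the finitely many components of
the dense open subset $\{\Delta\ne0\}$ of $B$. On the semi-algebraic set
$Y=\{(x,y)\in C\times\R:P(x,y)=0\}$ we have $\partial P/\partial y\neq0$. The
graph of $h|_C$ is therefore open in $Y$, by the implicit function theorem. It
is also closed and connected, so it is a component of $Y$ and is
semi-algebraic. The graph of $h$ is the closure in $B\times\R$ of the union of
these graphs. Hence $h$ is Nash.
\end{proof}

\begin{lemma}\label{irred}
If $M^m$ is connected and $f:M\to\R^n$ is analytic algebraic, then the Zariski
closure $V$ of $f(M)$ is irreducible of dimension $m$.
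\end{lemma}

\begin{proof}
Let $\mathcal O_p$ be the ring of analytic germs at a point $p\in M$. By the
identity theorem, the ideal of $f(M)$ is the kernel of the homomorphism
$P\mapsto P\circ f\in\mathcal O_p$. This kernel is prime, and it is also the
ideal of a Nash graph through $f(p)$. Now apply Proposition~\ref{facts}(b).
\end{proof}

\begin{remark}\label{component}
In \cite{CCJ}, the \textit{connected components} of $V$ are the images of the
connected components of a desingularization $\pi:V^*\to V$. Since sheets of $V$
may cross, we understand openness in $V^*$. Thus $M$ is \textit{an open subset
of a connected component of $V$} if $f=\pi\circ f^*$ for a local diffeomorphism
$f^*$ of $M$ into a component $C$ of $V^*$. (If $f$ is injective, $f^*$ is then
an open embedding.) This is automatic in the situation of Lemma~\ref{irred}, by
an argument of Artin and Mazur \cite[Theorem 8.4.4]{BCR}. We recall it only in
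order to state our results in the language of \cite{CCJ}.

The ring $\mathcal O_p$ is integrally closed, so the embedding of the
coordinate ring of $V$ in $\mathcal O_p$ extends uniquely to its integral
closure. Hence $f$ lifts to an analytic map $f^*$ into the normalization of
$V$. The completed local ring of this normal variety at $f^*(p)$ is a domain of
dimension $m$ \cite[Ch.~VIII, \S13]{ZS}. Since $f$ is an immersion, this domain
maps onto the $m$-dimensional ring of formal power series at $p$, and so the
map is an isomorphism. Thus $f^*$ is a local diffeomorphism into the
nonsingular locus. Take for $V^*$ a resolution of the normalization that leaves
this locus unchanged \cite{Hironaka}.

If $M$ is complete, then $f^*(M)=C$. Indeed, let $\gamma$ be a smooth path in
$C$ starting in $f^*(M)$. A partial lift of $\gamma$ to $M$ is no longer than
$\pi\circ\gamma$, so it has an endpoint and can be continued. Therefore all of
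$\gamma$ lifts.
\end{remark}

\section{Circles of curvature}\label{sec:circles}

Let $f:M^m\to\R^n$, $m=n-1$, be a Dupin hypersurface, with local unit normal
$\xi$ and shape operator $A=-d\xi$. The number of distinct principal curvatures
is bounded and lower semicontinuous, so the open set $\G\subset M$ on which it
is locally constant is dense. Near a point of $\G$, each principal curvature
$\kappa$ has constant multiplicity, so $\kappa$ and its eigenspace distribution
$T_\kappa$ are smooth. If $M$ is proper Dupin, then $\G=M$.

The next result is classical (see \cite[Chapter 2, Section 4]{CR}). We include
the envelope proof for completeness. In this section we work near a point of
$\G$ and identify $M$ with its image.

\begin{proposition}\label{round}
The distribution $T_\kappa$ is integrable, and its leaves are open subsets of
round spheres or affine subspaces.
\end{proposition}

\begin{proof}
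Let $\mu$ be the multiplicity of $\kappa$. We have $d\kappa=0$ on $T_\kappa$.
For $\mu=1$ this is the Dupin condition. For $\mu>1$ it follows from the
Codazzi equation, since orthonormal sections $X,Y$ of $T_\kappa$ satisfy
$X\kappa=\langle(\nabla_XA)Y,Y\rangle=\langle(\nabla_YA)X,Y\rangle=0$.

Let $S:M\to\Pol_2$ assign to $q$ the equation of its curvature sphere,
\[
S_q(z)=\tfrac12\kappa(q)|z-q|^2-\langle z-q,\xi(q)\rangle .
\]
For $w\in T_qM$,
\[
dS(w)(z)=\tfrac12 d\kappa(w)|z-q|^2+\langle z-q,(A-\kappa)w\rangle .
\]
Hence $\ker dS=T_\kappa$. By the constant rank theorem, $S$ is locally a
submersion onto a submanifold of $\Pol_2$, and its fibers are the leaves of
$T_\kappa$. In particular, the space $E=\R S_q+dS(T_qM)$ is the same for all
$q$ in a leaf $L$. Its elements vanish at $q$, and so on all of $L$. Their
gradients at $q$ span the orthogonal complement of $T_\kappa(q)$ in $\R^n$.
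Therefore $L$ lies in a transverse intersection of $n-\mu$ hyperspheres or
hyperplanes, which is a $\mu$-sphere or a $\mu$-plane.
\end{proof}

A \textit{circle field} is a smooth unit vector field on an open subset of $M$
whose integral curves are arcs of circles or lines in $\R^n$.

\begin{corollary}\label{fields}
Every unit principal vector $v$ at a point $p\in\G$ extends to a circle field
near $p$.
\end{corollary}

\begin{proof}
Let $v\in T_\kappa(p)$. Choose a hypersurface $Y$ of $M$ through $p$ transverse
to $v$, and extend $v$ to a smooth unit section $v(y)$ of $T_\kappa$ along $Y$.
Let $\gamma_y(t)$ be the geodesic of the leaf through $y$ with initial velocity
$v(y)$. It depends smoothly on $(t,y)$, and it is a circle or a line by
Proposition~\ref{round}. By the inverse function theorem, $(t,y)$ are
coordinates on $M$ near $p$, and $\partial/\partial t$ is the required field.
\end{proof}

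\section{Proper Dupin hypersurfaces are algebraic}\label{sec:proper}

For a smooth function $u$ on $M$, let $\ord_q u$ be the least order of a
partial derivative of $u$ that is nonzero at $q$, and let $\ord_qu=\infty$ if
there is none. This does not depend on the coordinates. Note that derivatives
in all directions on $M$ are counted, and that $\ord_qu>0$ means $u(q)=0$.

\begin{lemma}\label{drop}
Let $X$ be a circle field with local flow $\varphi_t$, and let $u=P\circ f$
with $P\in\Pol_d$. Whenever $\varphi_t(q)$ is defined,
\[
\ord_{\varphi_t(q)}u\ \geq\ \ord_q u-2d .
\]
\end{lemma}

\begin{proof}
Let $k(q)$ be the curvature in $\R^n$ of the integral curve through $q$. The
function $k^2=|X^2f|^2$ is smooth. If $k(q)\ne0$, then
$t\mapsto u(\varphi_t(q))$ is a trigonometric polynomial of degree at most $d$
in $k(q)t$. If $k(q)=0$, it is a polynomial of degree at most $d$ in $t$. In
both cases it is annihilated by the operator
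\[
\frac{d}{dt}\prod_{j=1}^{d}\Bigl(\frac{d^2}{dt^2}+j^2k(q)^2\Bigr),
\]
which is monic of order $2d+1$. Let $c_0(t,q),\dots,c_{2d}(t,q)$ be the basis
of its kernel with $\partial_t^ic_j(0,q)=\delta_{ij}$ for $0\le i,j\le 2d$.
These functions are smooth in $(t,q)$, and comparing initial values gives
\begin{equation}\label{key}
u(\varphi_t(q))=\sum_{j=0}^{2d}c_j(t,q)\,(X^ju)(q).
\end{equation}
Now fix $t$ and regard both sides as functions of $q$. The right side involves
at most $2d$ derivatives of $u$, so $\ord_q(u\circ\varphi_t)\ge\ord_qu-2d$.
Since $\varphi_t$ is a local diffeomorphism,
$\ord_q(u\circ\varphi_t)=\ord_{\varphi_t(q)}u$.
\end{proof}

\begin{proposition}\label{zero}
Let $p\in\G$, and put $D=n(2m)^m$.

{\rm (a)} If $P\in\Pol_d$ and $\ord_p(P\circ f)>2dm$, then $P\circ f=0$ near
$p$.

{\rm (b)} There is a nonzero $P\in\Pol_D$ such that $P\circ f=0$ near $p$.
\end{proposition}

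\begin{proof}
(a) By Corollary~\ref{fields}, an orthonormal basis of principal vectors at $p$
extends to circle fields, with flows $\varphi^1,\dots,\varphi^m$. By the
inverse function theorem, the points
\[
q=\varphi^m_{t_m}\circ\dots\circ\varphi^1_{t_1}(p),
\]
with all $t_i$ small, fill a neighborhood of $p$. Applying Lemma~\ref{drop} $m$
times gives $\ord_q(P\circ f)>0$ at each of them.

(b) The condition $\ord_p(P\circ f)>2Dm$ consists of $\binom{2Dm+m}{m}$
homogeneous linear equations on $P\in\Pol_D$. Since
\[
\binom{2Dm+m}{m}\le(2m)^m\binom{D+m}{m}<\frac{D+n}{n}\binom{D+m}{m}
=\dim\Pol_D ,
\]
there is a nonzero solution, and (a) applies to it.
\end{proof}

\begin{theorem}[Cecil--Chi--Jensen]\label{proper}
Every proper Dupin hypersurface $f:M^{n-1}\to\R^n$ is analytic algebraic. In
particular, $M$ has an analytic structure for which $f$ is analytic, and each
point has a neighborhood whose image is semi-algebraic.
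\end{theorem}

\begin{proof}
Here $\G=M$. Combine Proposition~\ref{zero}(b) with Lemma~\ref{nash}.
\end{proof}

\begin{corollary}\label{main}
The Zariski closure of a connected proper Dupin hypersurface $M$ in $\R^n$ is
irreducible of dimension $n-1$, and $M$ is an open subset of one of its
connected components. If $M$ is complete, it is the whole component.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{irred} and Remark~\ref{component}.
\end{proof}

\section{Kuiper's Conjecture}\label{sec:kuiper}

Taut hypersurfaces need not be proper Dupin, so we must carry an equation
across the complement of $\G$. As Wiesendorf discovered, a uniform degree bound
on $\G$ is enough for this. The next lemma and the proof that follows it are
adapted from \cite[Lemmas 3.2 and 3.4]{W}. For a point $p$ of a hypersurface
$f:M\to\R^n$, let $I_p$ be the set of all polynomials $P$ with
$\ord_p(P\circ f)=\infty$.

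\begin{lemma}\label{prime}
The set $I_p$ is a prime ideal. If it contains an irreducible polynomial $F$,
then it is generated by $F$.
\end{lemma}

\begin{proof}
It is the kernel of a homomorphism into a ring of formal power series, so it is
prime. Write the hypersurface near $p$ as a graph $y=h(x)$. Then $I_p$ contains
no nonzero polynomial in $x$ alone. By \eqref{gauss}, every $Q\in I_p$ has a
nonconstant factor in common with $F$, and so is a multiple of $F$.
\end{proof}

\begin{theorem}[Wiesendorf, with an explicit bound]\label{general}
Let $f:M^{n-1}\to\R^n$ be a connected Dupin hypersurface, proper or not. Then
$F\circ f=0$ for an irreducible polynomial $F$ of degree at most
$D=n(2n-2)^{n-1}$, and the conclusions of Theorem~\ref{proper} and
Corollary~\ref{main} hold for $f$.
\end{theorem}

\begin{proof}
Let $q\in\G$. By Proposition~\ref{zero}(b), the prime ideal $I_q$ contains an
irreducible polynomial $F_q$ of degree at most $D$. By
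Proposition~\ref{zero}(a), $F_q\circ f=0$ near $q$. Among all the $F_q$ choose
one, $F$, whose degree $\delta$ is largest. The set $Z=\{p\in M:F\in I_p\}$ is
closed and nonempty. We show that it is open.

Let $p\in Z$, and write $\Pol_\delta=\R F\oplus W$. By Lemma~\ref{prime},
$W\cap I_p=0$. In a chart about $p$, let $J_qP$ be the list of partial
derivatives of $P\circ f$ at $q$ of order at most $r$. As $W$ has finite
dimension, we can fix $r$ so that $J_p$ is injective on $W$. For $q$ in a
connected open neighborhood $U$ of $p$, the map $J_q|_W$ then has a left
inverse $L_q$ that depends smoothly on $q$. Define a smooth map
\[
w:U\to W,\qquad w(q)=L_qJ_qF .
\]

If $q\in\G\cap U$, then $F_q\in\Pol_\delta$ and $J_qF_q=0$, so $F_q\notin W$.
After rescaling, $F_q=F-Q$ with $Q\in W$. Since $F\circ f=Q\circ f$ near $q$,
the map $w$ has the constant value $Q$ near $q$. Thus $dw=0$ on the dense
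subset $\G\cap U$ of $U$, and $w$ is constant on $U$. But $w(p)=0$. Hence
$F_q=F$ for all $q\in\G\cap U$, and $F\circ f=0$ on $U$ by continuity. This
shows that $U\subset Z$.

Since $M$ is connected, $Z=M$ and $F\circ f=0$. The remaining assertions follow
from Lemmas~\ref{nash} and~\ref{irred} and Remark~\ref{component}.
\end{proof}

We pass to higher codimension by means of tubes, as is done in \cite{CCJ}.

\begin{corollary}\label{tube}
Let $N\subset\R^n$ be a submanifold. Suppose that each point of $N$ has a
neighborhood whose tube of some small radius $\epsilon$ is an embedded Dupin
hypersurface. Then $N$ is analytic algebraic.
\end{corollary}

\begin{proof}
Let $x\in N$, and let $\xi$ be the outward unit normal of such a tube. The
projection $\rho(z)=z-\epsilon\xi(z)$ of the tube to $N$ is a submersion. By
Theorem~\ref{general}, a point of the tube over $x$ has a neighborhood $\Gamma$
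that is the graph of a Nash function $h$. On $\Gamma$ the normal
$\xi=\pm(-\nabla h,1)/\sqrt{1+|\nabla h|^2}$ is semi-algebraic. Hence
$\rho(\Gamma)$ is a semi-algebraic open neighborhood of $x$ in $N$. Its
intersection with a suitable product of small tangential and normal balls about
$x$ is the graph of a smooth map, and this map is therefore Nash.
\end{proof}

\begin{corollary}[Kuiper's Conjecture; see \cite{Chi,W}]\label{taut}
A taut submanifold $N$ of $\R^n$ is an analytic algebraic submanifold, and it
is a connected component of an irreducible algebraic set of the same dimension.
\end{corollary}

\begin{proof}
A taut hypersurface is Dupin \cite{Miyaoka,Pinkall}. In higher codimension, a
tube of sufficiently small radius over $N$ is a taut hypersurface
\cite{Pinkall}. So $N$ is analytic algebraic by Theorem~\ref{general} or
Corollary~\ref{tube}. Since $N$ is compact and connected, Lemma~\ref{irred} and
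Remark~\ref{component} complete the proof.
\end{proof}

\end{document}
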